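\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}

\begin{document}

\title{Decidability of exponentiality in connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

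\begin{abstract}
We show that there is an algorithm which decides whether the exponential map of a
connected real Lie group is surjective. The group is given by its structure constants
and generators of its fundamental group, with real algebraic coordinates, and nothing
is assumed about its structure. For rational data, the problem is complete for the
universal theory of the reals. We prove that in each dimension the Lie algebras whose
simply connected group is exponential form a semialgebraic set, and that every
semialgebraic set is an affine section of one of these. The same results hold for
surjectivity of the $k$-th power map, for every $k\geq2$. In contrast, deciding whether
a closed connected normal subgroup lies in the image of the exponential map is at least
as hard as Hilbert's tenth problem over $\Q$. We also characterise the exponential
connected locally compact groups.
\end{abstract}

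\maketitle

\section{Introduction}

A topological group is called \emph{exponential} if each of its elements lies on a
continuous one-parameter subgroup, and \emph{weakly exponential} if such elements are
dense. To determine the exponential Lie groups is an old problem, known as the
surjectivity question; see the report of \DJ okovi\'c and Hofmann \cite{DH}. It is tied
to the power maps $P_k(g)=g^k$, as an element of a connected Lie group is exponential
precisely when it has roots of all orders \cite{Mc}. The model for an answer was found
in 1957.

\begin{theorem}[Dixmier \cite{Di}, Saito \cite{Sa}]\label{DS}
A simply connected solvable Lie group with Lie algebra $\g$ is exponential if and only
if no $\ad Y$, $Y\in\g$, has a nonzero purely imaginary eigenvalue.
\end{theorem}

This turns a transcendental question about the group into a condition on the structure
constants which can be checked by real algebra. In this article we show that the same
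can be done for all connected Lie groups, and we determine how complicated the resulting
condition has to be.

Questions of density are governed by Cartan subgroups. A connected Lie group is weakly
exponential exactly when its Cartan subgroups are connected \cite{N}, and $P_k$ has
dense image exactly when it is surjective on each of them \cite{BM}. Mandal and Shah
\cite{MS} introduced Cartan subgroups in connected locally compact groups and extended
both statements to these groups. They close by observing that surjectivity behaves
differently, which is our starting point. Criteria for surjectivity have been obtained
for solvable groups \cite{W1,C1,DMa}, for semisimple and splittable groups \cite{W2},
for real algebraic groups \cite{C2} and for certain extensions \cite{DMc}, and the
simple exponential groups have been listed \cite{DN,W3}. For an account of the
difficulties with general mixed groups, see Dani \cite{D}.

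Our main result is that exponentiality of an arbitrary connected Lie group, given by
real algebraic data, is decidable, as is surjectivity of $P_k$ (see
Theorem~\ref{decide}). Moreover, for each $n$, the Lie brackets on $\R^n$ whose simply
connected group is exponential form a semialgebraic set, and inequalities defining it
can be computed from $n$. In this sense Theorem~\ref{DS} extends to all simply connected
groups.

These results are optimal. Every semialgebraic set is an affine section of one of the
above sets. Deciding exponentiality from rational data is $\forall\R$-complete, i.e.\ it
is equivalent in polynomial time to deciding that a polynomial has no real zero (see
Theorem~\ref{universal}). Both phenomena occur already for simply connected groups with
a compact Levi subgroup and a metabelian radical. In particular, unless ${\rm P}={\rm
NP}$, no answer to the surjectivity question can be tested in polynomial time. The same
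groups show that Cartan subgroups and their roots do not determine exponentiality (see
Remark~\ref{cartan}).

Decidability is not a formal consequence of Tarski's theorem. The adjoint group need not
be semialgebraic or even closed, and the existence of a logarithm depends on the
position of a lattice with respect to a varying subspace. This produces Diophantine
conditions. Indeed, to every integer polynomial we attach a Lie group and a closed
connected normal subgroup, which lies in the image of the exponential map if and only if
the polynomial has no \emph{rational} zero (see Theorem~\ref{H10}). The reason why the
arithmetic disappears for the whole group is a result on real algebraic groups acting on
affine spaces: if the stabilisers do not all project onto a given torus, then one of
them falls short by exactly one dimension (see Theorem~\ref{gap}). In dimension one an
irrational winding cannot occur. From this we derive the criterion on which the
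algorithm rests (see Theorem~\ref{criterion}).

In \S\,7 we return to the setting of \cite{MS} and reduce exponentiality of connected
locally compact groups to that of Lie groups (see Theorem~\ref{lc}).

\section{Prerequisites and notations}

Lie groups are real, and their Lie algebras are denoted by the corresponding gothic
letters. We write $B^0$ for the identity component of $B$, and $B_v$, $\f b_v$ for the
stabilisers of a point $v$. For a linear group $B$ and an endomorphism $D$, $B_D$ is the
centraliser of $D$. A torus is always compact.

An endomorphism of a real vector space is \emph{elliptic} if it is semisimple with
purely imaginary eigenvalues, and \emph{split} if its eigenvalues are real. Every
endomorphism is uniquely a sum $D_e+D_s$ of commuting elliptic and split ones. An
automorphism is elliptic if it generates a relatively compact group. Every automorphism
is uniquely $e\exp D$, where $e$ is elliptic, $D$ is split and they commute. In both
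cases, whatever commutes with the given map commutes with its two parts.

An \emph{almost algebraic} group is an open subgroup of the group of real points of a
linear algebraic group. We use the following standard facts about such a group $B$ (see
\cite{HN,OV}).
\begin{enumerate}
\item[(a)] $B$ has finitely many components. Both $B$ and $\f b$ are stable under the
above decompositions, and algebraic homomorphisms respect them. Images, intersections
and stabilisers in algebraic actions are almost algebraic.
\item[(b)] Every compact subgroup of $B$ lies in a maximal one $U$. These are conjugate
under $B^0$, and $B/U$ is a Euclidean space. If $B_1$ is normal and almost algebraic,
then $U\cap B_1$ is maximal compact in $B_1$.
\item[(c)] $\f b$ is the sum of $\f u$ and a subalgebra which is triangular in some real
basis.
\end{enumerate}
A connected Lie group with compact Lie algebra is the product of a compact group and a
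vector group. Hence it is exponential, and the centraliser in it of any abelian
subalgebra is connected.

In \S\S\,2, 4 and 5, $G$ is a connected Lie group with center $Z(G)$, and $\z$ is the
center of $\g$. For $g\in G$ and $X\in\g$, let $\g^g$ and $\g^X$ be their centralisers
in $\g$. An element of $G$ or $\g$ is called elliptic if its image under $\Ad$ or $\ad$
is so. We put $\sigma(Y)=(\ad Y)_s$, and $\sigma(g)=D$ if $\Ad g=e\exp D$ as above. Thus
\[
\sigma(\exp Y)=\sigma(Y),\qquad \sigma(g^k)=k\,\sigma(g).
\]

\begin{rem}\label{commute}
If $Z\in\g$ is elliptic and $\ad Z$ commutes with $\ad X$, then $(\ad Z)^2X=0$, and so
$[Z,X]=0$ by semisimplicity. Likewise, if $h\in G$ is elliptic and $\Ad h$ commutes with
$\ad X$, then $\Ad h$ fixes $X$.
\end{rem}

Let $K$ be a maximal compact subgroup of $G$. The ideal
\[
\h=[\g,\g]+\z+\f k
\]
does not depend on $K$. Let $H$ be the corresponding analytic subgroup, and let $A$ be
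the smallest almost algebraic group containing $\Ad G$. It is connected, and by
Chevalley's theorem $[\f a,\f a]=\ad[\g,\g]$ is an algebraic Lie algebra.

\begin{lem}\label{H}
$H$ is closed and $G/H$ is a vector group. The group $\Ad H$ is almost algebraic, and
$A/\Ad H$ is the direct product of a torus $C$ and a vector group. Elliptic elements of
$\f a$ map into the Lie algebra $\f c$ of the first factor, and split elements into that
of the second.
\end{lem}

\begin{proof}
In the universal cover $\tilde G$, the analytic normal subgroup $\tilde H$ with Lie
algebra $\h$ is closed and simply connected, and $\tilde G/\tilde H$ is a vector group.
As $G/K$ is contractible, the preimage of $K$ in $\tilde G$ is connected. So $\tilde H$
contains the kernel of the covering, which gives the first assertion. Next, $\ad\h$ is
the sum of the algebraic Lie algebras $[\f a,\f a]$ and $\ad\f k$, so it is algebraic.
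Then $A/\Ad H$ is a finite cover of a connected abelian almost algebraic group, and the
rest follows from (a).
\end{proof}

Let $\pi:A\to C$ be the projection and $p:\f a\to\f c$ its differential. Note that $p$
vanishes on $\ad\h$ and on split elements.

Choose a maximal compact subgroup of $\Ad H$ and let $M_0$ be its preimage in $H$. As
$H/M_0$ is Euclidean, $M_0$ is connected, and $\f m_0$ is a compact Lie algebra. Choose
a maximal abelian subalgebra $\f t$ of $\f m_0$ and put $T=\exp\f t$. We have
$\z\subset\f t$ and $\g_\C=\bigoplus_\alpha\g_\alpha$, where $Z\in\f t$ acts on
$\g_\alpha\ne0$ by $i\alpha(Z)$. We call these real linear forms $\alpha$ the
\emph{weights}.

\begin{lem}\label{conj}
Let $h\in H$ be elliptic and let $\f t'\subset\h\cap\g^h$ be an abelian subalgebra of
elliptic elements. After conjugation by an element of $H$, we have $h\in T$ and
$\f t'\subset\f t$.
\end{lem}

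\begin{proof}
By (b), we may assume that $h\in M_0$ and $\f t'\subset\f m_0$. The centraliser of
$\f t'$ in $M_0$ is connected, so $h=\exp Z$ with $Z\in\f m_0$ centralising $\f t'$. The
abelian subalgebra $\f t'+\R Z$ is conjugate under $M_0$ into $\f t$.
\end{proof}

\section{Stabilisers in affine actions}

This section contains the main tool of the paper. Let $B$ be a connected almost
algebraic group, and let $p$ be any linear map from $\f b$ to a real vector space $\f c$
which vanishes on $[\f b,\f b]$ and on all split elements.

\begin{lem}\label{torus}
If $B_1\subset B$ is almost algebraic and $T_1$ is a maximal torus of $B_1$, then
$p(\f b_1)=p(\f t_1)$.
\end{lem}

\begin{proof}
For $Y\in\f b_1$ we have $p(Y)=p(Y_e)$. The element $Y_e$ is conjugate into $\f t_1$,
and $p$ is invariant under conjugation.
\end{proof}

The proof of the next theorem borrows three devices from invariant theory: the minimal
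vectors of Kempf and Ness \cite{KN}, an infinitesimal form of Luna's slices \cite{Lu},
and the optimal one-parameter subgroups of Kempf \cite{Ke} and Ness \cite{Ne}.

\begin{theorem}\label{gap}
Let $B$ act algebraically by affine maps on a finite dimensional real affine space $V$.
Let $\f s$ be a subspace of $p(\f b)$ and put
\[
\rho(v)=\dim\f s-\dim\big(\f s\cap p(\f b_v)\big),\qquad v\in V.
\]
If $\rho$ is not identically zero, then it takes the value $1$.
\end{theorem}

\begin{proof}
The function $\rho$ is constant on orbits. A maximal torus of $B$ has a fixed point, so
$\rho$ vanishes somewhere by Lemma~\ref{torus}. We argue by induction on $\dim V$, there
being nothing to prove in dimension $0$. By Lemma~\ref{torus}, $\rho$ is unchanged if we
pass to the identity component of the subgroup whose linear parts have determinant $1$.
It is also unchanged if we divide $B$ by the kernel of the action, and $\f c$ by the
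image of the Lie algebra of this kernel. So we assume that the action is faithful and of
determinant $1$. Fix $v$ with $\rho(v)>0$.

\smallskip\noindent{\bf Step 1:} Suppose $\rho>0$ on a nonempty open set. The function
$\rho$ is expressed by ranks of matrices depending polynomially on the point. Hence it
is semialgebraic, and constant on a nonempty Zariski open set. So $\Omega=\rho^{-1}(0)$
is a nonempty invariant semialgebraic set of dimension less than $\dim V$. Choose
$x\in\Omega$ near which $\Omega$ is a submanifold, and a maximal torus $T_1$ of $B_x$.
The tangent space of $\Omega$ at $x$ has a $T_1$-invariant complement. Take $w\ne0$ in
an irreducible submodule of it. For small $\varepsilon>0$ we have
$x+\varepsilon w\notin\Omega$, and this point is fixed by a subtorus of codimension at
most one in $T_1$. As $\f s\subset p(\f t_1)$, we get $\rho(x+\varepsilon w)=1$.

\smallskip\noindent{\bf Step 2:} Suppose the linear part of the action has a proper
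nonzero invariant subspace. Let $\bar V$ be the quotient affine space, $\bar\rho$ its
function and $\bar v$ the image of $v$. If $\bar\rho(\bar v)=0$, we apply the induction
hypothesis to $B^0_{\bar v}$ acting on the fibre over $\bar v$. If
$\bar\rho(\bar v)>0$, induction gives $\bar w$ with $\bar\rho(\bar w)=1$. A maximal
torus of $B_{\bar w}$ fixes a point $w$ over $\bar w$. Then
$p(\f b_w)=p(\f b_{\bar w})$, and $\rho(w)=1$.

We may now assume that the linear part is irreducible. The unipotent radical of $B$ then
consists of translations, which form an invariant subspace. This subspace is zero, since
$\rho$ is not constant. Thus $B$ is reductive and has a fixed point, which we take as
the origin. By Mostow's theorem \cite{Mo}, $V$ has an inner product for which $\f b$ is
stable under $Y\mapsto Y^*$. Let $x$ be a vector of least norm in the closure of $Bv$.

\smallskip\noindent{\bf Step 3:} Suppose $x\ne0$. By minimality $\langle Zx,x\rangle=0$
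for all $Z\in\f b$. Taking $Z=[Y^*,Y]$, we get $\|Yx\|=\|Y^*x\|$ for $Y\in\f b$. So
$\f b_x$ is self-adjoint and preserves $N=(\f bx)^\perp$. Here $N\ne V$, as otherwise
$B$ fixes $x$ and acts trivially by irreducibility.

Let $\f q$ be a complement of $\f b_x$ in $\f b$. For $y\in N$, $Y_1\in\f b_x$ and
$Y_2\in\f q$, the vectors $(Y_1+Y_2)(x+y)$ and $Y_2(x+y)$ have the same orthogonal
projection to $\f bx$. This projection is injective in $Y_2$ when $y$ lies in a small
ball $N'$ about $0$ in $N$. Therefore
\[
\f b_{x+y}=(\f b_x)_y\qquad\text{for }y\in N'.
\]
Moreover $B(x+N')$ is a neighbourhood of $x$, so it meets $Bv$. If $\rho(x)>0$, then
$\rho>0$ on this neighbourhood and Step 1 applies. If $\rho(x)=0$, the induction
hypothesis applies to $B_x^0$ acting linearly on $N$. It gives a vector $y$ with value
$1$, which we can scale into $N'$. Then $\rho(x+y)=1$.

\smallskip\noindent{\bf Step 4:} Suppose $x=0$. For $h\in\f b$ diagonalisable over $\R$,
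write $V(j)$ and $\f b(j)$ for the $j$-eigenspaces of $h$ and $\ad h$. By the real
Hilbert--Mumford theorem \cite{Bi}, since $0$ is in the closure of $Bv$, there is such
an $h$ with $v\in\bigoplus_{j\geq1}V(j)$. Choose one with $\tr h^2$ minimal. The minimum
is attained. Indeed, after conjugating $h$ into a fixed maximal diagonalisable
subalgebra, it ranges over a finite union of closed polyhedra, one for each set of
weights which is the support of a vector in $Bv$; and $\tr h^2$ is positive definite
there. As $v\ne0$, minimality shows that the component $v_1\in V(1)$ of $v$ is nonzero.

We claim that the graded algebra $\f b_{v_1}$ has no part of negative degree. Otherwise
take $0\ne f\in\f b(-j)$ with $j>0$ and $fv_1=0$. By the graded Jacobson--Morozov
theorem there are $e\in\f b(j)$ and $h'\in\f b(0)$ with $[e,f]=h'$, $[h',e]=2e$ and
$[h',f]=-2f$. As $fv_1=0$, only eigenvalues $\leq0$ of $h'$ occur in $v_1$. So
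$h-\varepsilon h'$ is also admissible for small $\varepsilon>0$. But
\[
\tr(hh')=\tr([h,e]f)=j\tr(ef)=\tfrac j2\tr(h'^2)>0,
\]
which contradicts the minimality of $\tr h^2$. This proves the claim.

Let $V'=v_1+\bigoplus_{j>1}V(j)$. It is a proper affine subspace containing $v$. If
$w\in V'$ and $Y\in\f b_w$, the component of $Y$ of lowest degree kills $v_1$. By the
claim, $Y$ lies in $\f b(0)_{v_1}+\bigoplus_{j>0}\f b(j)$, and so $\exp\R Y$ preserves
$V'$. Thus the subgroup of $B$ preserving $V'$ has the same stabiliser algebras on $V'$
as $B$. If $\rho(v_1)=0$, we apply the induction hypothesis to its identity component
acting on $V'$.

Finally let $\rho(v_1)>0$. For $w\in V(1)$ the algebra $\f b_w$ is graded, and $p$
vanishes on $\f b(j)\subset[\f b,\f b]$ for $j\ne0$. Hence $p(\f b_w)=p(\f b(0)_w)$ and
$p(\f b)=p(\f b(0))$. Also $V(1)\ne V$, since $\tr h=0$. The induction hypothesis for
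$B_h^0$ acting on $V(1)$ completes the proof.
\end{proof}

\section{Power maps and exponentiality of a connected Lie group}

We now return to the notation of \S\,2 and give an effective criterion for surjectivity.
It has two parts. The first is a condition on the pair $(\g,\h)$ alone:
\begin{enumerate}
\item[(I)] \emph{For all $Y\in\g$ and $W\in\h$, the derivation $\sigma(Y)+\ad W$
commutes with $\ad Y'$ for some $Y'\in Y+\h$.}
\end{enumerate}
The second concerns the subalgebras $\g^t$, $t\in T$, of which there are only finitely
many. The terminology is adapted from Bala--Carter theory.

\begin{defin}
For $t\in T$, let $\f t_t=\{Z\in\f t\mid[Z,\g^t]=0\}$, and let $o(t)\in\N\cup\{\infty\}$
be the order of $t$ in $T/\exp\f t_t$. We call $t$ \emph{distinguished} if there is
$X\in\g^t$ such that all elliptic elements of $\h\cap\g^t\cap\g^X$ lie in $\f t_t$.
\end{defin}

Let $Y\in\g$ and $D\in\sigma(Y)+\ad\h$. If $E\in\f a$ is elliptic and $p(E)=p(\ad Y)$,
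then Lemma~\ref{H} shows that $D+E\in\ad(Y+\h)$. Using Lemma~\ref{torus}, we see that
(I) is equivalent to
\begin{equation}\label{I}
p(\ad Y)\in p(\f a_D)\quad\text{for all }Y\in\g\text{ and }D\in\sigma(Y)+\ad\h.
\end{equation}

\begin{prop}\label{necessary}
If {\rm(I)} fails, then $G$ has an element none of whose positive powers is exponential,
and $P_k$ is not surjective for any $k\geq2$.
\end{prop}

\begin{proof}
Let $Y$ violate \eqref{I}. Put $c=p(\ad Y)$, and let $S$ be the closure of $\exp\R c$ in
$C$. The group $A$ acts by conjugation on the affine space $V=\sigma(Y)+\ad\h$. For
$D\in V$, Lemma~\ref{torus} shows that $C_D=\pi(A_D^0)$ is a torus, the image of any
maximal torus of $A_D$. So $c\in p(\f a_D)$ if and only if $S\subset C_D$. By
Theorem~\ref{gap}, there is $D\in V$ such that $SC_D/C_D$ is a circle.

We may assume that $D$ is split. Indeed $D_s\in V$ by Lemma~\ref{H}. Also
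$A_D\subset A_{D_s}$, and a maximal torus of $A_{D_s}$ containing $\exp\R D_e$ lies in
$A_D$. Hence $C_D=C_{D_s}$.

A one-parameter subgroup of a circle is periodic. Multiplying $Y$ and $D$ by the same
nonzero number, we can therefore arrange that
\[
\exp c\in C_D,\qquad c\notin p(\f a_D).
\]
Take $e$ in a maximal torus of $A_D$ with $\pi(e)=\exp c$. Then $e\exp D$ and
$\Ad\exp Y$ agree modulo $\Ad H$. So there is $g\in(\exp Y)H$ with $\Ad g=e\exp D$, and
$\sigma(g)=D$.

If $g^m=\exp Y'$, then $\sigma(Y')=mD$, so $\ad Y'\in\f a_D$. As $G/H$ is a vector
group, $Y'\in mY+\h$. This gives $mc\in p(\f a_D)$, which is false. If $x^m=g$, then
$\sigma(x)=D/m$ and $x\in\exp(Y/m)H$, so that $\exp(c/m)=\pi(\Ad x)\in\pi(A_D)$. The
group $\pi(A_D)$ is a finite extension of $C_D$, so this is impossible for large $m$.
Taking $m=k^j$, we see that $P_k$ is not surjective.
\end{proof}

\begin{lem}\label{M}
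Assume {\rm(I)}. Let $Y\in\g$, let $D\in\sigma(Y)+\ad\h$ be split, and let $U$ be a
maximal compact subgroup of $A_D$. Put
\[
G_D=\Ad^{-1}(A_D),\qquad H_D=H\cap G_D,\qquad M=H\cap\Ad^{-1}(U).
\]
\begin{enumerate}
\item[$(1)$] There is $X\in Y+\h$, centralised by $M$, with $\ad X-D\in\f u$. We have
$\exp\R X\subset G_D^0$, and $\sigma(h\exp X)=D$ for all $h\in M$.
\item[$(2)$] $H_D=MH_D^0$ and $M\cap G_D^0=M^0$.
\item[$(3)$] If $P_k$ is surjective on $G$ for some $k\geq2$, then $M/M^0$ is finite, of
order prime to $k$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1):$ By \eqref{I} and Lemma~\ref{torus}, there is $E\in\f u$ with $p(E)=p(\ad Y)$.
Averaging over $U$, we may assume that $U$ centralises $E$. Then $D+E=\ad X$ for some
$X\in Y+\h$, and $M$ centralises $X$ by Remark~\ref{commute}. The other assertions
follow, since $\Ad(h\exp X)\in U\exp D$.

\smallskip\noindent$(2):$ The group $G_D^0/(H\cap G_D^0)$ is an analytic subgroup of the
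vector group $G/H$, so it is simply connected. Hence $H\cap G_D^0$ is connected and
equals $H_D^0$. Next, $\Ad H_D=A_D\cap\Ad H$ is normal and almost algebraic in $A_D$. By
(b), the space $H_D/M=\Ad H_D/(U\cap\Ad H)$ is Euclidean. So $M/M^0\to H_D/H_D^0$ is
bijective.

\smallskip\noindent$(3):$ By (2), $\Pi=M/M^0$ is the image of $H_D$ in $G_D/G_D^0$. Let
$h\in M$ and write $h\exp X=x^k$. Then $\sigma(x)=D/k$, so $x\in G_D$, and
$x\exp(-X/k)\in H_D$. Thus the class of $x$ lies in $\Pi$, and it is a $k$-th root of
the class of $h$. So $P_k$ is surjective on $\Pi$.

As $\Ad M$ is compact and $Z(G)/Z(G)^0$ is finitely generated, the image of $Z(G)\cap H$
in $\Pi$ is a finitely generated central subgroup of finite index. If $\Pi$ were
infinite, the transfer to this subgroup would have infinite image. Then $\Z$ would be a
quotient of $\Pi$, which is absurd. So $\Pi$ is finite, and $P_k$ is a bijection of it.
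\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be a connected Lie group.
\begin{enumerate}
\item[$(1)$] $G$ is exponential if and only if {\rm(I)} holds and $o(t)=1$ for every
distinguished $t\in T$.
\item[$(2)$] For $k\geq2$, $P_k$ is surjective if and only if {\rm(I)} holds and $o(t)$
is finite and prime to $k$ for every distinguished $t\in T$. In this case every element
of $G$ has an exponential positive power.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1:} We first prove that the conditions are sufficient. Let $g\in G$, write
$\Ad g=e\exp D$ with $D=\sigma(g)$, and choose $Y$ with $g\in(\exp Y)H$. By
Lemma~\ref{H}, $D\in\sigma(Y)+\ad\h$. Apply Lemma~\ref{M} with a group $U$ containing
$e$. Then $h=g\exp(-X)$ lies in $M$, so it is elliptic and centralises $X$.

Let $\f t'$ be maximal among the abelian subalgebras of $\h\cap\g^h\cap\g^X$ which
consist of elliptic elements. By Lemma~\ref{conj}, we may assume that $h\in T$ and
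$\f t'\subset\f t$. Choose $t\in h\exp\f t'$ acting nontrivially on every $\g_\alpha$
with $\alpha(\f t')\ne0$. Then $\g^t$ is the centraliser of $\f t'$ in $\g^h$. In
particular $X\in\g^t$ and $\f t'\subset\f t_t$. By maximality, every elliptic element of
$\h\cap\g^t\cap\g^X$ lies in $\f t'$. Hence $\f t_t=\f t'$ and $t$ is distinguished.

It follows that $g^{o(t)}$ lies in the connected abelian group $J=\exp(\f t'+\R X)$,
which $g$ centralises. So $g^{o(t)}$ is exponential. If $ak+b\,o(t)=1$ with $a,b\in\Z$,
take $y\in J$ with $y^k=g^{b\,o(t)}$. Then $g=(g^ay)^k$.

\smallskip\noindent{\bf Step 2:} Now let $P_k$ be surjective, $k\geq2$. Then (I) holds
by Proposition~\ref{necessary}. Let $t$ be distinguished, with $Y\in\g^t$ in the role of
$X$. Put $D=\sigma(Y)$ and $E=(\ad Y)_e$. Choose $U\subset A_D$ containing $\Ad t$ and
$\exp\R E$, and let $M$ be as in Lemma~\ref{M}. Then $t\in M$, and $t^m\in M^0$ for some
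$m\in\N$ prime to $k$.

The centraliser of $\Ad t$ in $\f u$ is a compact Lie algebra. It contains $E$, and by
Remark~\ref{commute} its intersection with $\ad\h$ is the ideal $\ad(\f m\cap\g^t)$. A
maximal abelian subalgebra containing $E$ meets this ideal in a maximal abelian
subalgebra of the ideal. By Remark~\ref{commute} again, the preimage $\f t'$ of the
latter is maximal abelian in $\f m\cap\g^t$ and centralises $Y$. As its elements are
elliptic, $\f t'\subset\f t_t$.

Let $J$ be the centraliser of $\f t'$ in $M^0$. It is connected, contains $t^m$ and is
normalised by $t$. The fixed space of $\Ad t$ in $\f j$ is $\f t'$, which is central in
$\f j$. A semisimple automorphism of a nonzero semisimple Lie algebra has a nonzero
fixed vector \cite{BoM}. Hence $[\f j,\f j]=0$, and $J$ is abelian. Write $t^m=\exp Z$
with $Z\in\f j$. Then $Z'=\sum_{i=0}^{m-1}(\Ad t)^iZ$ is fixed by $\Ad t$, so
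$Z'\in\f t'$, and $\exp Z'=t^{m^2}$. Thus $o(t)$ divides $m^2$, which proves (2).

If $G$ is exponential, then all $P_k$ are surjective. So $o(t)=1$ by (2), and this
proves (1).
\end{proof}

\begin{exa}
For the universal cover of ${\rm SO}(2)\ltimes\R^2$ we have $\h=\R^2$, and (I) fails
when $Y$ is a rotation and $W\ne0$. For semisimple groups $\h=\g$ and (I) is trivial. In
both ${\rm SL}(2,\C)$ and ${\rm SU}(2)$, the element $t=-1$ has $o(t)=2$. It is
distinguished in the first group, where $X$ can be taken nonzero and nilpotent, but not
in the second.
\end{exa}

\section{Decidability and semialgebraicity}

In this section we turn Theorem~\ref{criterion} into an algorithm. We first say how a
group is given.

\begin{defin}
A \emph{presentation} of $G$ consists of the structure constants of $\g$ in some basis,
together with commuting vectors $Y_1,\dots,Y_r\in\g$ such that the elements
$\exp 2\pi Y_i$ of $\tilde G$ generate the kernel of $\tilde G\to G$. It is
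\emph{rational} (resp.\ \emph{algebraic}) if all the numbers involved are rational
(resp.\ real algebraic).
\end{defin}

Every connected Lie group has a presentation with real entries, since its fundamental
group is generated by circles in a maximal torus. For simply connected groups we take
$r=0$. In any presentation,
\begin{equation}\label{h}
\h=[\g,\g]+\z+\textstyle\sum_i\R Y_i.
\end{equation}
Indeed, each $Y_i$ is conjugate into $\f k$. On the other hand, the quotient of $G$ by
the analytic subgroup defined by the right side is a vector group, so this subgroup
contains $K$.

Recall that $\exists\R$ is the class of problems which reduce in polynomial time to the
truth of an existential sentence over the ordered field $\R$, and that $\forall\R$
consists of their complements. One has
${\rm NP}\subset\exists\R\subset{\rm PSPACE}$ \cite{Ca}. By \cite{EHM}, a problem is in
$\exists\R$ if its positive instances are exactly those having a certificate, made of
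polynomially many real numbers and bits, which can be checked in polynomial time with
exact real arithmetic and comparisons.

\begin{theorem}\label{decide}
The following statements hold for exponentiality, and also for surjectivity of $P_k$ for
any $k\geq2$.
\begin{enumerate}
\item[$(1)$] There is an algorithm which decides from an algebraic presentation whether
a connected Lie group has the property.
\item[$(2)$] For rational presentations, this problem lies in $\forall\R$.
\item[$(3)$] For each $n$, the Lie brackets on $\R^n$ whose simply connected group has
the property form a semialgebraic set defined over $\Q$. A quantifier-free formula for
it can be computed from $n$ {\rm(}and $k${\rm)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an order \emph{forbidden} if Theorem~\ref{criterion} excludes it as a value of
$o(t)$ for the property in question. We describe certificates for the two ways in which
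the property can fail. Let $n=\dim\g$, and let $b\geq n$ bound the moduli of the
eigenvalues of all $\ad Y_i$. A rational number is called \emph{small} if its bit size
is at most a suitable fixed polynomial in $n$ and $\log b$.

\smallskip\noindent{\bf Step 1:} A certificate for the failure of (I) consists of $Y$,
$W$, a decomposition $\ad Y=E+D$ with $[E,D]=0$, a basis in which $E$ is skew-symmetric
and a basis in which $D$ is triangular. Then $D=\sigma(Y)$. In view of \eqref{h}, the
non-existence of $Y'$ is checked by linear algebra.

\smallskip\noindent{\bf Step 2:} A certificate for a distinguished element of forbidden
order has three parts.

$(i)$ Subalgebras $\f t\subset\f m_0$ and $\f r$ of $\h$ with $\h=\f m_0+\f r$, where
$\f t$ is maximal abelian in $\f m_0$ and contains $\z$ and all $Y_i$. They come with a
basis of $\g$ in which $\ad\f m_0$ is skew-symmetric, a basis in which $\ad\f r$ is
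triangular, and the decompositions of $\g_\C$ and $(\f m_0)_\C$ under $\f t$.

Such data exist by (c) and Lemma~\ref{conj}. Conversely, given them, $\ad\f m_0$ lies in
the Lie algebra of a maximal compact subgroup of $\Ad H$. That Lie algebra meets
$\ad\f r$ trivially, so it equals $\ad\f m_0$. Thus $\f m_0$ and $\f t$ are as in \S\,2.

Let $\Lambda=\{Z\in\f t\mid\exp2\pi Z=1\text{ in }G\}$. The preimage of $M_0$ in
$\tilde G$ is connected and simply connected, because $\tilde H$ is so and $H/M_0$ is
Euclidean. It is therefore the product of a simply connected compact group and a vector
group. Hence $\Lambda$ is generated by the $Y_i$ and the coroots of $(\f m_0,\f t)$.
Here the coroot of a root $\beta$ is the vector on which $\beta=2$ in the line spanned
by the brackets of the real root plane of $\beta$.

For a set $F$ of weights, let $F^\perp\subset\f t$ be their common kernel, and let
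$\g_F=\g\cap\bigoplus_{\alpha\in F}\g_\alpha$.

$(ii)$ A basis $Z_1,\dots,Z_s$ of $\f t/\z$, a set $F$ of weights and a vector
$Z\in\f t/\z$. The numbers $\alpha(Z_j)$, the coordinates of $Z$ and the coordinates of
the above generators of $\Lambda$ modulo $\z$ are required to be small rational numbers,
given in binary. We require further that
\begin{equation}\label{F}
F=\{\alpha\mid\alpha(Z)\in\Z\text{ and }\alpha(F^\perp)=0\},
\end{equation}
and that the order of $Z$ modulo $\Lambda+F^\perp$ is forbidden. This order can be
computed in polynomial time by means of the Smith normal form \cite{KB}.

$(iii)$ A vector $X\in\g_F$, a subalgebra $\f r'$ with
$\h\cap\g_F\cap\g^X=F^\perp+\f r'$, and a basis in which $\ad\f r'$ is triangular.

Suppose these data are given. By \eqref{F}, a generic $t\in\exp2\pi(Z+F^\perp)$ has
$\g^t=\g_F$ and $\f t_t=F^\perp$, and $o(t)$ is the order of $Z$ modulo
$\Lambda+F^\perp$. If $Z'\in F^\perp$ and $R\in\f r'$, then $[Z',R]=0$, so
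$\sigma(Z'+R)=\ad R$. Thus $Z'+R$ is elliptic only if $R\in\z$. So $t$ is distinguished
and $o(t)$ is forbidden.

\smallskip\noindent{\bf Step 3:} Conversely, suppose the property fails and (I) holds.
Choose data as in $(i)$. By Theorem~\ref{criterion} there is a distinguished
$t=\exp2\pi Z$, with a corresponding vector $X$, such that $o(t)$ is forbidden. Put
$F=\{\alpha\mid\alpha(Z)\in\Z\}$, which satisfies \eqref{F}. By Remark~\ref{commute},
$\ad(\h\cap\g^t\cap\g^X)$ is the Lie algebra of the almost algebraic group of elements
of $\Ad H$ which fix $X$ and commute with $\Ad t$. So (c) provides $(iii)$. It remains
to make the numbers in $(ii)$ small.

By \eqref{h}, $\ad\f t$ is spanned by the $\ad Y_i$ and $\f t_1=\ad\f t\cap\ad[\g,\g]$.
By (b), $\f t_1$ is the Lie algebra of a maximal torus of the connected almost algebraic
group with Lie algebra $\ad[\g,\g]$. The radical of this group is unipotent. So $\f t_1$
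is the compact part of a Cartan subalgebra of a Levi subalgebra, stable under a Cartan
involution $\theta$. It is spanned by the vectors $i(\gamma+\theta\gamma)$, where
$\gamma$ runs over the coroots of the complexification of that Cartan subalgebra. By
$\f{sl}_2$-theory, the eigenvalues of $\gamma$ on $\g_\C$ are integers of modulus less
than $n$. The numbers $\alpha(Y_i)$ are integers too, as $\exp2\pi Y_i$ is central.

Hence $\f t/\z$ has a basis $Z_j$ with $\alpha(Z_j)\in\Z$ and $|\alpha(Z_j)|\leq2b$. The
matrix $(\alpha(Z_j))$ has rank $s$, and the weights take integer values of modulus at
most $b$ on our generators of $\Lambda$. So their coordinates are small by Cramer's
rule.

Condition \eqref{F} is preserved when we add to $Z$ an element of
$F^\perp+\sum_j\Z Z_j$. Adding an element of $F^\perp$, we may assume that the
coordinates of $Z$ are rational, with a minor of $(\alpha(Z_j))_{\alpha\in F}$ as common
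denominator. If all $Z_j$ have finite order modulo $\Lambda+F^\perp$, then these orders
have a small common multiple $q$, again by Cramer's rule. We reduce the coordinates of
$Z$ modulo $q$, which does not change its class. If some $Z_j$ has infinite order, we
reduce the coordinates modulo $1$. Then $Z$ or $Z+Z_j$ has infinite order, which is
forbidden. In either case we obtain $(ii)$.

\smallskip\noindent{\bf Step 4:} We have shown that the property fails if and only if a
certificate exists, for any presentation with real entries. For rational presentations,
$\log b$ can be taken polynomial in the size of the input. Apart from the computation of
an order in $(ii)$, all the checks are linear algebra. This proves (2).

For given $n$, $r$ and $b$, the discrete data of a certificate range over a finite
computable set. For each choice, the existence of the real data is a first order formula
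over $\Q$ in the entries of the presentation. Tarski's quantifier elimination \cite{T}
now gives (1). It also gives (3), since for $r=0$ we may take $b=n$ whatever the
structure constants are.
\end{proof}

\begin{cor}
There is a computable sequence of integers $k_n\geq2$ such that a simply connected Lie
group of dimension $n$ is exponential if and only if $P_{k_n}$ is surjective.
\end{cor}

\begin{proof}
Let $k_n$ be twice the product of the finite orders which arise from the finitely many
choices of small data in $(ii)$, with $r=0$ and $b=n$. Any certificate against
exponentiality is then a certificate against surjectivity of $P_{k_n}$.
\end{proof}

\section{Exponential Lie groups and polynomial equations}

Here we show that Theorem~\ref{decide} is sharp by encoding polynomials in semidirect
products. The following elementary lemma is in the spirit of \cite{DMc}.

\begin{lem}\label{semidirect}
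Let a Lie group $L$ act linearly on a real vector space $V$. An element $(v,l)$ of
$V\rtimes L$ is exponential if and only if some $Z\in\f l$ with $\exp Z=l$ annihilates
the image of $v$ in $V/(l-1)V$.
\end{lem}

\begin{proof}
We have $\exp(w,Z)=(\varphi(Z)w,\exp Z)$, where $\varphi(z)=(e^z-1)/z$. If $\exp Z=l$,
then $\varphi(Z)V\supset(l-1)V$. On the quotient $V/(l-1)V$, the map $Z$ is semisimple
with eigenvalues in $2\pi i\Z$, so $\varphi(Z)$ is a projection onto $\ker Z$.
\end{proof}

Let $f\in\R[x_1,\dots,x_m]$. By a theorem of Valiant \cite{V}, $f$ is the determinant of
a matrix whose entries are constants or variables, and for integer $f$ such a matrix
with rational constants can be found in polynomial time from a formula for $f$. Let $d$
be its size. Multiplying the constant entries by a new variable $x_0$, we get a matrix
$\Theta(x)$, linear in $x=(x_0,\dots,x_m)$, with
\[
\det\Theta(x)=x_0^d\,f(x_1/x_0,\dots,x_m/x_0)\qquad(x_0\ne0).
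\]
Define $\nu(x)$ on $\R^{2d}$ by $\nu(x)(a_1,a_2)=(0,\Theta(x)a_1)$. For $0\leq r\leq m$
let
\[
L_r=\{(u,z,x)\in{\rm U}(d+1)\times{\rm U}(1)^r\times\R^{m+1}\mid\det u=z_1\cdots z_r\}.
\]
For $l=(u,z,x)\in L_r$ put
\[
s=e^{i(x_0+\dots+x_r)/(d+1)}u,\qquad\zeta_j=z_je^{ix_j}\quad(1\leq j\leq r).
\]
Note that $\det s=e^{ix_0}\zeta_1\cdots\zeta_r$. Let $l$ act on
$V_r=(\C^{d+1}\otimes_\R\R^{2d})\oplus\C^r$ by $s\otimes(1+\nu(x))$ on the first summand
and by ${\rm diag}(\zeta_j)$ on the second. We set $G_r(f)=V_r\rtimes L_r$.

This group is connected, and it has a rational presentation when $\Theta$ is rational.
The group $G_0(f)$ is simply connected, with Levi subgroup ${\rm SU}(d+1)$ and
metabelian radical.

\begin{prop}\label{gadget}
Let $l=(u,z,x)\in L_r$. There is $v\in V_r$ such that $(v,l)$ is not exponential in
$G_r(f)$ if and only if
\[
s=1,\qquad\zeta_1=\dots=\zeta_r=1,\qquad x_0\ne0,\qquad\det\Theta(x)=0.
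\]
For a given $x$, the first two conditions hold for some $(u,z,x)\in L_r$ exactly when
$x_0\in2\pi\Z$. In particular, $G_r(f)$ is exponential if and only if $f$ has no real
zero.
\end{prop}

\begin{proof}
The logarithms of $l$ in $\f l_r$ correspond to the skew-Hermitian matrices $S$ and real
numbers $\phi_1,\dots,\phi_r$ with
\begin{equation}\label{trace}
e^S=s,\qquad e^{i\phi_j}=\zeta_j,\qquad\tr S=i(x_0+\phi_1+\dots+\phi_r).
\end{equation}
The first two equations imply the third modulo $2\pi i\Z$.

Let $v=(w,c)\in V_r$. The cokernel of $l-1$ on the first summand is
$\ker(s-1)\otimes_\R\coker\nu(x)$, and a logarithm acts on it by $S\otimes1$. Let
$E\subset\ker(s-1)$ be the smallest complex subspace such that the image of $w$ lies in
$E\otimes_\R\coker\nu(x)$. Let $J$ be the set of $j$ with $\zeta_j=1$ and $c_j\ne0$. By
Lemma~\ref{semidirect}, $(v,l)$ is exponential if and only if \eqref{trace} has a
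solution with $SE=0$ and $\phi_j=0$ for $j\in J$.

These requirements can always be met together with the first two equations in
\eqref{trace}. If $E\ne\C^{d+1}$, we then meet the third by changing an eigenvalue of
$S$ on $E^\perp$ by an element of $2\pi i\Z$. If some $j\leq r$ is not in $J$, we meet
it by changing $\phi_j$. In the remaining case $S=0$ and all $\phi_j=0$ are forced, and
the third equation reads $x_0=0$.

So $(v,l)$ is not exponential exactly when $E=\C^{d+1}$, $J=\{1,\dots,r\}$ and
$x_0\ne0$. One can choose $w$ with $E=\C^{d+1}$ if and only if $s=1$ and
$\dim\coker\nu(x)\geq d+1$. This dimension is $2d-{\rm rank}\,\Theta(x)$, which proves
the first assertion. The second follows from the formula for $\det s$, and the last from
the homogeneity of $\det\Theta$.
\end{proof}

\begin{theorem}\label{universal}
The following statements hold for exponentiality, and also for surjectivity of $P_k$ for
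any fixed $k\geq2$.
\begin{enumerate}
\item[$(1)$] Deciding the property from a rational presentation is $\forall\R$-complete.
It is $\forall\R$-hard already for simply connected groups with a compact Levi subgroup
and a metabelian radical.
\item[$(2)$] For every semialgebraic set $\Sigma\subset\R^q$, there is an injective
affine map $y\mapsto\g_y$ from $\R^q$ to the set of Lie brackets on some $\R^n$, such
that the simply connected group of $\g_y$ has the property if and only if $y\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that the two properties agree for $G_0(f)$. Let $(v,l)$ be
non-exponential, so that $s=1$. Passing to its $j$-th power, $j\geq1$, replaces $x$ by
$jx$, leaves the cokernel of $l-1$ unchanged and multiplies the image of $v$ by $j$. By
the preceding proof, this power is not exponential either. So $P_k$ is not surjective by
Theorem~\ref{criterion}\,(2).

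\smallskip\noindent$(1):$ Deciding whether an integer polynomial of degree at most four
has a real zero is $\exists\R$-complete \cite{SS}. Now use Proposition~\ref{gadget} for
$G_0(f)$, together with Theorem~\ref{decide}\,(2).

\smallskip\noindent$(2):$ Every semialgebraic set is a projection of a real
hypersurface. So there is a polynomial $f(y,x)$ such that $y\notin\Sigma$ if and only if
$f(y,\cdot)$ has a real zero. Apply Valiant's theorem to $f$ in all its variables, and
append diagonal blocks $\left(\begin{smallmatrix}1&y_j\\0&1\end{smallmatrix}\right)$ so
that each $y_j$ occurs. Regarding $y$ as a constant, we obtain groups $G_0(f(y,\cdot))$
whose structure constants depend affinely and injectively on $y$.
Proposition~\ref{gadget} gives the assertion.
\end{proof}

\begin{rem}\label{cartan}
The Cartan subgroups of $G_0(f)$ are the conjugates of $T_0\times\R^{m+1}$, where $T_0$
is a maximal torus of ${\rm SU}(d+1)$ (cf.\ \cite[Proposition 4.4]{MS}). So all these
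groups are weakly exponential. For fixed $d$ and $m$, the Cartan subgroup, the roots and
their multiplicities do not depend on $\Theta$, since $\nu(x)$ is nilpotent. These data
therefore do not determine whether a group is exponential.
\end{rem}

The same construction shows that Theorem~\ref{decide} depends on asking the question for
all elements of the group.

\begin{theorem}\label{H10}
From $f\in\Z[x_1,\dots,x_m]$ one can compute a rational presentation of a connected Lie
group $G$, and a rational basis of the Lie algebra of a closed connected normal subgroup
$N$ with $G/N$ a torus, such that $N\subset\exp\g$ if and only if $f$ has no zero in
$\Q^m$.
\end{theorem}

\begin{proof}
Take $G=G_m(f)$, and let $N$ be defined by $z_1=\dots=z_m=1$. By
Proposition~\ref{gadget}, $N$ has an element which is not exponential in $G$ if and only
if $\det\Theta(x)=0$ for some $x\in(2\pi\Z)^{m+1}$ with $x_0\ne0$.
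\end{proof}

According to the recent preprint \cite{OAI}, no algorithm decides whether an integer
polynomial has a rational zero. Granting that result, the inclusion $N\subset\exp\g$ is
undecidable. None of our theorems depends on \cite{OAI}.

\section{Exponentiality of connected locally compact groups}

As noted at the end of \cite{MS}, a solenoid is not exponential, although all its Lie
quotients are. We show that arcwise connectedness is the only further condition needed
beyond the Lie case.

We use three classical facts about a connected locally compact group $G$. First, there
are a compact normal subgroup $N$, a simply connected Lie group $L$ and a covering
homomorphism $L\times N\to G$ which is the identity on $N$ \cite{I,Y}. Secondly,
$G=Z_G(N)N$ for every compact normal subgroup $N$, where $Z_G(N)$ is its centraliser
\cite[Theorem 2]{I}. Thirdly, one-parameter subgroups lift along quotient maps of
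locally compact groups \cite{MZ}. We also use that compact connected groups are
divisible, and that compact arcwise connected groups are exponential
\cite[Chapter 9]{HoM}.

\begin{theorem}\label{lc}
For a connected locally compact group $G$, the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $G$ is exponential.
\item[$(2)$] $G$ is arcwise connected and $P_k$ is surjective for all $k\in\N$.
\item[$(3)$] $G$ has an arcwise connected compact normal subgroup such that the quotient
is a Lie group satisfying the conditions of Theorem~{\rm\ref{criterion}\,(1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is clear.

\smallskip\noindent$(2)\Rightarrow(3):$ Let $\Delta$ be the kernel of a covering
$L\times N\to G$ as above. It projects isomorphically onto a discrete central subgroup
of $L$, so it is a finitely generated abelian group. Let $N_a$ be the arc component of
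the identity in $N$. Lifting paths, we get $L\times N=(L\times N_a)\Delta$. Hence
$N/N_a$ is a finitely generated abelian group. Its subgroup $N^0/N_a$ is divisible, and
so it is trivial. The group $N/N^0$ is compact and countable, hence finite. Therefore
$N^0$ is arcwise connected and $G/N^0$ is a Lie group. All power maps of $G/N^0$ are
surjective, and Theorem~\ref{criterion}\,(2) gives (3).

\smallskip\noindent$(3)\Rightarrow(1):$ Let $N$ be the given subgroup and let $g\in G$.
As $G/N$ is exponential and is a quotient of $Z_G(N)$, there is a one-parameter subgroup
$\gamma$ of $Z_G(N)$ with $\gamma(1)^{-1}g\in N$. This element is $\delta(1)$ for a
one-parameter subgroup $\delta$ of $N$. Since $\gamma$ and $\delta$ commute, their
product is a one-parameter subgroup passing through $g$.
\end{proof}

\end{document}
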